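\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tp}{^{\scriptscriptstyle\top}}
\newcommand{\opt}{\phi_{\mathrm{opt}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{A Square-Root Law for the Inner Iterations of Inexact Augmented Lagrangian Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
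\maketitle

\begin{abstract}
This paper determines, up to a logarithmic factor, what the inner iterations of
an augmented Lagrangian method are worth when its subproblems are treated by
alternating minimization. For convex problems in Fenchel-Rockafellar form, $N$
consecutive sweeps accomplish about as much in the worst case as $\sqrt N$
iterations of the ADMM.

The first half of this law is a convergence theorem that needs no error
criterion. The penalties $c_k$, sweep counts $N_k$, and multiplier relaxation
factors $\rho_k\le 1$ may vary indefinitely, provided that $\rho_kc_k^2/N_k$
does not increase. Arbitrary switching among finitely many parameter settings is
safe if and only if they share the same value of this quantity. For any sweep
counts, penalties proportional to $\sqrt{N_k}$ give an error of order
$1/\sum_k\sqrt{N_k}$.

The second half is an oracle lower bound. No deterministic method built from $k$
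runs of alternating minimization can improve this rate by more than a factor of
order $\sqrt{1+\ln k}$, even on linear programs. The bound holds for every error
criterion, penalty rule, and outer acceleration scheme. With an accelerated
inner loop the square root disappears, and every schedule of inner loop lengths
attains the optimal rate.

The paper closes by comparing the law with published iteration counts for LASSO
problems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every implementation of an augmented Lagrangian method (ALM) must decide how
much work to spend between multiplier updates. This paper studies that decision
for the convex problem $\min_x\{f(x)+g(Mx)\}$, whose augmented Lagrangian is
\begin{equation}\label{eq:AL}
L_c(x,z,p)\doteq f(x)+g(z)+\inner{p}{Mx-z}+\frac c2\norm{Mx-z}^2 .
\end{equation}
The natural inner iteration is a \emph{sweep}: a minimization of $L_c$ over $x$,
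followed by one over $z$. Repeating sweeps between multiplier updates goes back
to Glowinski and Marroco~\cite{GM75}, and reappears in the split Bregman
method~\cite{GO09}.

Two regimes are well understood. With one sweep per update and a constant
penalty, one obtains the alternating direction method of multipliers (ADMM),
whose convergence follows from operator splitting theory~\cite{EB92}. Its
penalty may also vary, but the usual results require the changes to be
summable~\cite{HYW00,LT19}. With enough sweeps to pass an accuracy test, one may
instead use the theory of inexact proximal methods~\cite{Roc76} or the relative
error criterion of Eckstein and Silva~\cite{ES13}. Apart from special problem
classes~\cite{CLST21}, the two theories have little in common.

Eckstein and Yao~\cite{EY15} observed that the second regime needs far fewer
multiplier updates than the ADMM, but often far more sweeps. Eckstein and
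Yu~\cite{EY25} proposed two remedies. One adapts the relaxation of the
multiplier step to the accuracy of the subproblem solution. The other identifies
a sweep with a proximal gradient step and accelerates it. Their evidence for the
efficiency of these remedies is computational. It leaves open whether the poor
performance of plain sweeps is caused by the known error criteria, and could be
cured by a better outer loop, or is intrinsic.

We show that it is intrinsic, and quantify it. Let $R$ and $D$ bound the
distances from the starting point to a primal and a dual solution. Suppose that
a method performs $k$ runs of plain sweeps, with lengths $N_i$ satisfying
$\sum_i\sqrt{N_i}\le W$. Between runs it may do any computation at all. Our main
result, Theorem~\ref{thm:lower}, is that its worst-case error is at least
\[
\frac{RD}{20\,W\sqrt{1+\ln k}} .
\]
Conversely, for every choice of lengths, the ordinary ALM with penalties
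proportional to $\sqrt{N_i}$ has error at most $2RD/\sum_i\sqrt{N_i}$ after
averaging. Thus, reaching accuracy $\varepsilon$ with $k\le RD/\varepsilon$
multiplier updates takes about $(RD/\varepsilon)^2/k$ sweeps. Whatever factor is
saved in multiplier updates is lost in total work.

Section~\ref{sec:nocriterion} develops the convergence theory behind the upper
bound. It rests on the \emph{effective penalty} $\gamma_k=c_k\sqrt{\rho_k/N_k}$,
where $\rho_k$ is the relaxation factor of the multiplier step. The method
converges without any accuracy test when $\gamma_k$ is nonincreasing. In
particular, every stopping rule for the inner loop can be made safe by an
explicit choice of $\rho_k$. In the other direction, switching between any two
different effective penalties can cause divergence on a pair of lines in the
plane. We also show that the theory does not extend to monotone operators once
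$N_k\ge2$. Section~\ref{sec:law} proves the two complexity bounds.
Section~\ref{sec:fista} shows that an accelerated inner loop replaces
$\sqrt{N_i}$ by a multiple of $N_i$, and Section~\ref{sec:data} revisits the
experiments of~\cite{EY25}.

Several ingredients come from earlier work. Our one-sweep inequality is a
Lagrangian form of the standard proximal gradient inequality~\cite{BT09}, or of
the five-point property of Csisz\'ar and Tusn\'ady~\cite{CT84}. The link between
sweeps and proximal gradient steps is in~\cite{EY25}; see also~\cite{CP15}.
Holding $\gamma_k$ fixed resembles holding the ratio of primal and dual
stepsizes fixed, as in Malitsky and Pock~\cite{MP18}, and a related scaling
occurs in the analysis of random local steps in~\cite{MMSR22}. Inner loops of
prescribed length are used in other primal-dual schemes in~\cite{CL19,TAFC20}.
The $O(1/k)$ averaged rate of the ADMM is known~\cite{HY12}, as are double-loop
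methods with accelerated inner solvers and $O(1/\varepsilon)$ total
work~\cite{TAFC20,Xu21,SGW26}.

The closest lower bounds are those of Arjevani and Shamir~\cite{AS15}, Woodworth
and Srebro~\cite{WS16}, and Ouyang and Xu~\cite{OX21}. From the first two we take
a chain of variables whose links alternate between two functions, and
from~\cite{WS16} the idea of giving each link some slack. These bounds count all
oracle calls alike, so they cannot distinguish a sweep from an ADMM iteration.
The new element here is an explicit traveling wave that confines an entire run
of sweeps.

Our results have some limits. They cover $\rho_k\le1$ only, and the rates are
for averaged iterates. The lower bound is for deterministic methods in
sufficiently high dimension, and we do not know whether its factor
$\sqrt{1+\ln k}$ can be removed.

\section{Augmented Lagrangians and Sweeps}
\label{sec:prelim}

Let $f:\real^n\to(-\infty,\infty]$ and $g:\real^m\to(-\infty,\infty]$ be closed
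proper convex, and let $M\in\real^{m\times n}$. The primal problem is
\begin{equation}\label{eq:primal}
\min\{f(x)+g(z) : Mx=z\},
\end{equation}
with optimal value $\opt$ and Lagrangian
$L(x,z,p)\doteq f(x)+g(z)+\inner{p}{Mx-z}$. We assume throughout that $L$ has a
saddle point $(x^*,z^*,p^*)$. Equivalently, $(x^*,z^*)$ solves~\eqref{eq:primal}
and $p^*$ is a \emph{dual solution}, meaning that $L(x,z,p^*)\ge\opt$ for all
$(x,z)$. Expanding the squares shows that, for every $q\in\real^m$,
\begin{equation}\label{eq:identity}
L_c(x,z,p)=L(x,z,q)-\frac1{2c}\norm{q-p}^2+\frac1{2c}\norm{q-p-c(Mx-z)}^2 .
\end{equation}

Given $p\in\real^m$ and $c>0$, a \emph{sweep from} $y\in\real^m$ computes
\begin{equation}\label{eq:sweep}
\begin{aligned}
x^+&\in\argmin_x\Big\{f(x)+\inner{p}{Mx}+\frac c2\norm{Mx-y}^2\Big\},\\
z^+&=\argmin_z\Big\{g(z)-\inner{p}{z}+\frac c2\norm{Mx^+-z}^2\Big\}.
\end{aligned}
\end{equation}
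We assume that the first minimum is always attained, as it is when $M$ has full
column rank. With $q\doteq p+c(Mx^+-y)$ and $\bar p\doteq p+c(Mx^+-z^+)$, the
optimality conditions give
\begin{equation}\label{eq:optcond}
-M\tp q\in\partial f(x^+),\qquad \bar p\in\partial g(z^+),\qquad
\bar p-q=c(y-z^+).
\end{equation}

\begin{lemma}\label{lem:sweep}
For a sweep from $y$ and all $(x,z)$,
\begin{align}
L_c(x^+,z^+,p)&\le L(x,z,q)-\frac1{2c}\norm{q-p}^2
   +\frac c2\big(\norm{y-z}^2-\norm{z^+-z}^2\big)\label{eq:sweep1}\\
&\le L_c(x,z,p)+\frac c2\big(\norm{y-z}^2-\norm{z^+-z}^2\big).\label{eq:sweep2}
\end{align}
\end{lemma}
\begin{proof}
Adding the two subgradient inequalities supplied by~\eqref{eq:optcond} gives
\begin{align*}
L(x^+,z^+,q)&\le L(x,z,q)+\inner{\bar p-q}{z^+-z}\\
&=L(x,z,q)+\frac c2\big(\norm{y-z}^2-\norm{z^+-z}^2-\norm{y-z^+}^2\big).
\end{align*}
By~\eqref{eq:identity},
$L_c(x^+,z^+,p)=L(x^+,z^+,q)-\norm{q-p}^2/(2c)+(c/2)\norm{y-z^+}^2$, and
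\eqref{eq:sweep1} follows. Applying~\eqref{eq:identity} at $(x,z)$
gives~\eqref{eq:sweep2}.
\end{proof}

\section{Augmented Lagrangian Methods Without Error Criteria}
\label{sec:nocriterion}

\subsection{An abstract outer loop}

We first isolate the property of the inner loop that the analysis uses. It does
not assert that the subproblem has been solved to any particular accuracy, or
even that the subproblem has a solution.

\begin{definition}\label{def:gain}
Suppose that an inner loop receives $(v,p,c)$ and returns $(x^+,z^+,v^+)$, where
$v,v^+\in\real^m$. It has \emph{gain} $A>0$ if there exist $q\in\real^m$ and
$\sigma\ge\norm{q-p}^2$ such that, for all $(x,z)$,
\begin{equation}\label{eq:gain}
L_c(x^+,z^+,p)\le L(x,z,q)-\frac\sigma{2c}
+\frac c{2A}\big(\norm{v-z}^2-\norm{v^+-z}^2\big).
\end{equation}
\end{definition}

Starting from arbitrary $v^0$ and $p^0$, outer iteration $k$ passes
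$(v^k,p^k,c_k)$ to an inner loop with gain $A_k$. This loop returns
$(x^{k+1},z^{k+1},v^{k+1})$, with associated $q^k$ and $\sigma_k$. For some
$\rho_k\in(0,1]$, the multiplier is then updated by
\begin{equation}\label{eq:update}
\bar p^k=p^k+c_k(Mx^{k+1}-z^{k+1}),\qquad p^{k+1}=(1-\rho_k)p^k+\rho_k\bar p^k .
\end{equation}
Define
\[
\gamma_k\doteq c_k\sqrt{\rho_k/A_k},\qquad
\delta_k\doteq\norm{\bar p^k-p^k},\qquad
E_k(z,p)\doteq\norm{p^k-p}^2+\gamma_k^2\norm{v^k-z}^2 .
\]

\begin{lemma}\label{lem:key}
If $\gamma_{k+1}\le\gamma_k$, then for all $(x,z)\in\dom f\times\dom g$ and
$p\in\real^m$,
\begin{multline}\label{eq:key}
2\rho_kc_k\big[L(x^{k+1},z^{k+1},p)-L(x,z,q^k)\big]
+\rho_k\sigma_k+\rho_k(1-\rho_k)\delta_k^2\\
\le E_k(z,p)-E_{k+1}(z,p).
\end{multline}
\end{lemma}
\begin{proof}
By~\eqref{eq:identity} and then~\eqref{eq:update},
\begin{align*}
2\rho_kc_k\big[L_{c_k}(x^{k+1},z^{k+1},p^k)&-L(x^{k+1},z^{k+1},p)\big]
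=\rho_k\big(\norm{\bar p^k-p}^2-\norm{p^k-p}^2\big)\\
&=\norm{p^{k+1}-p}^2-\norm{p^k-p}^2+\rho_k(1-\rho_k)\delta_k^2 .
\end{align*}
Multiply~\eqref{eq:gain} by $2\rho_kc_k$ and substitute this identity. The
coefficient of $\norm{v^k-z}^2-\norm{v^{k+1}-z}^2$ is then $\gamma_k^2$, and
$\gamma_{k+1}\le\gamma_k$ gives~\eqref{eq:key}.
\end{proof}

Suppose that $\{\gamma_k\}$ is nonincreasing. At a saddle point, the bracket
in~\eqref{eq:key} equals $\Gamma_k\doteq L(x^{k+1},z^{k+1},p^*)-\opt\ge0$.
Therefore $\{E_k(z^*,p^*)\}$ is nonincreasing, and
\begin{equation}\label{eq:sums}
\sum_k\rho_kc_k\Gamma_k<\infty,\qquad\sum_k\rho_k\sigma_k<\infty,\qquad
\sum_k\rho_k(1-\rho_k)\delta_k^2<\infty .
\end{equation}
To keep the multiplier steps from dying out, we will assume that
\begin{equation}\label{eq:steps}
\inf_kc_k>0,\quad\text{and either}\quad\inf_k\rho_k>0\quad\text{or}\quad
\Big(\sup_kc_k<\infty\ \text{ and }\ \sum_k\rho_k=\infty\Big).
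\end{equation}
Let $S_k\doteq\sum_{i<k}\rho_ic_i$ and
$(\tilde x^k,\tilde z^k)\doteq S_k^{-1}\sum_{i<k}\rho_ic_i\,(x^{i+1},z^{i+1})$.
We call a sequence of pairs $(x,z)$ \emph{asymptotically optimal} if $Mx-z\to0$
and $f(x)+g(z)\to\opt$ along it.

\begin{proposition}\label{prop:abstract}
Suppose that $\{\gamma_k\}$ is nonincreasing.
\begin{enumerate}[label=(\roman*),nosep]
\item For all $k\ge1$ and $p\in\real^m$,
\begin{equation}\label{eq:ergodic}
L(\tilde x^k,\tilde z^k,p)-\opt\le
\frac{\norm{p^0-p}^2+\gamma_0^2\norm{v^0-z^*}^2}{2S_k}.
\end{equation}
Under~\eqref{eq:steps}, the sequence $\{(\tilde x^k,\tilde z^k)\}$ is
asymptotically optimal.
\item If~\eqref{eq:steps} holds and $\sum_k\rho_k\delta_k^2<\infty$, then
$\{p^k\}$ converges to a dual solution. The summability is automatic when
$\sup_k\rho_k<1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Sum~\eqref{eq:key} with $(x,z)=(x^*,z^*)$ and use convexity to
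obtain~\eqref{eq:ergodic}. Under~\eqref{eq:steps}, $S_k\to\infty$. Let
$r=M\tilde x^k-\tilde z^k$. If $r\ne0$, the choice $p=p^*+r/\norm r$ shows that
$\norm r=O(1/S_k)$. The choice $p=0$ bounds $f(\tilde x^k)+g(\tilde z^k)-\opt$
above by $O(1/S_k)$, and this difference is at least $-\inner{p^*}{r}$. For the
proof of (ii), see Appendix~\ref{app:dual}.
\end{proof}

\subsection{Alternating minimization as the inner loop}

Algorithm~\ref{alg:sweeps} is the classical method, with each inner loop started
where the previous one ended. It has no auxiliary sequence, proximal term, or
acceptance test.

\begin{algorithm}[ht]
\caption{ALM with alternating minimization}\label{alg:sweeps}
\begin{algorithmic}[1]
\State \textbf{Given:} $z^0,p^0\in\real^m$
\For{$k=0,1,2,\ldots$}\algorithmiccomment{Outer loop}
\State Choose $c_k>0$ and set $z^{k,0}=z^k$
\For{$j=1,\ldots,N_k$}\algorithmiccomment{$N_k\ge1$ may be decided during the loop}
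\State Obtain $(x^{k,j},z^{k,j})$ by a sweep from $z^{k,j-1}$, using $p^k$ and $c_k$
\EndFor
\State $(x^{k+1},z^{k+1})=(x^{k,N_k},z^{k,N_k})$
\State Choose $\rho_k\in(0,1]$ and set $p^{k+1}=p^k+\rho_kc_k(Mx^{k+1}-z^{k+1})$
\EndFor
\end{algorithmic}
\end{algorithm}

Within one inner loop, we drop $k$, write $x_j$ and $z_j$ for the iterates, and
set
\[
h_j\doteq Mx_j-z_{j-1},\qquad \Delta_j\doteq z_j-z_{j-1},\qquad
r_j\doteq Mx_j-z_j=h_j-\Delta_j .
\]

\begin{lemma}\label{lem:plain}
A loop of $N$ sweeps, with $v=z_0$ and $v^+=z_N$, has gain $N$, with
\[
q=p+\frac cN\sum_{j=1}^Nh_j,\qquad
\sigma=\frac{c^2}N\sum_{j=1}^N\big(\norm{h_j}^2+(j-1)\norm{\Delta_j}^2\big).
\]
If $N\ge2$, then also $c^2\norm{r_N}^2\le20\sigma$.
\end{lemma}
\begin{proof}
Let $\Lambda_j=L_c(x_j,z_j,p)$. For $j\ge2$, inequality~\eqref{eq:sweep2} at
$(x_{j-1},z_{j-1})$ gives $\Lambda_j\le\Lambda_{j-1}-(c/2)\norm{\Delta_j}^2$.
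Hence
\[
\sum_{j=1}^N\Lambda_j\ge N\Lambda_N+\frac c2\sum_{j=1}^N(j-1)\norm{\Delta_j}^2 .
\]
Now sum~\eqref{eq:sweep1} over the $N$ sweeps. The distances telescope and $L$
is affine in the multiplier, so dividing by $N$ gives~\eqref{eq:gain}. Convexity
of the squared norm gives $\sigma\ge\norm{q-p}^2$.

For the last claim, consider sweeps from $y$ and $y'$, with results $(x,z)$ and
$(x',z')$ and residuals $r=Mx-z$ and $r'=Mx'-z'$. By~\eqref{eq:optcond} and the
monotonicity of $\partial f$ and $\partial g$, we have
$\norm{Mx-Mx'}^2\le\inner{y-y'}{Mx-Mx'}$ and $\inner{r-r'}{z-z'}\ge0$. Thus
\[
\norm{z-z'}^2+\norm{r-r'}^2\le\norm{Mx-Mx'}^2\le\norm{y-y'}^2 .
\]
It follows that $\norm{\Delta_j}$ is nonincreasing in $j$, and that
\[
\norm{r_N-r_j}^2\le\norm{z_{N-1}-z_{j-1}}^2-\norm{z_N-z_j}^2
\le4(N-j)\norm{\Delta_j}^2 .
\]
The second inequality holds because each of the two norms is at most
$(N-j)\norm{\Delta_j}$, and they differ by at most $2\norm{\Delta_j}$. If $N\ge2$
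and $(N+1)/2\le j\le N$, then $j-1\ge\max\{1,N-j\}$, so
\[
\norm{r_N}^2\le\big(\norm{h_j}+3\sqrt{j-1}\,\norm{\Delta_j}\big)^2
\le10\big(\norm{h_j}^2+(j-1)\norm{\Delta_j}^2\big).
\]
There are at least $N/2$ such indices, and summing over them proves the claim.
\end{proof}

The constant $20$ is independent of $N$, which allows the next theorem to cover
unbounded sweep counts.

\begin{theorem}\label{thm:conv}
In Algorithm~\ref{alg:sweeps}, suppose that $\gamma_k=c_k\sqrt{\rho_k/N_k}$ is
nonincreasing and that~\eqref{eq:steps} holds. Then:
\begin{enumerate}[label=(\roman*),nosep]
\item $\{p^k\}$ converges to a dual solution, and $\{(\tilde x^k,\tilde z^k)\}$
is asymptotically optimal.
\item If $\inf_k\rho_k>0$, then $\{(x^k,z^k)\}$ is asymptotically optimal, and
its accumulation points solve~\eqref{eq:primal}.
\item If in addition $\inf_k\gamma_k>0$, then $\{z^k\}$ and $\{Mx^k\}$ converge
to a common limit.
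\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

All three conclusions hold for arbitrary sweep counts if one takes $\rho_k=1$
and $c_k=\gamma\sqrt{N_k}$ for a fixed $\gamma>0$. They also hold for arbitrary
penalties $c_k\ge\gamma$, with $N_k=\lfloor c_k^2/\gamma^2\rfloor$ and
$\rho_k=\gamma^2N_k/c_k^2\in(\frac12,1]$. Finally, one may leave both $c_k$ and
$N_k$ to the user and choose the relaxation afterwards. This choice resembles
the adaptive relaxation of~\cite{EY25}, but it never rejects an inner iterate.

\begin{corollary}\label{cor:anyrule}
Let $\{c_k\}$ be bounded above and away from zero, and let the inner loops of
Algorithm~\ref{alg:sweeps} be stopped by any rule giving $1\le N_k<\infty$. If
\[
\rho_k=\frac{N_k/c_k^2}{\max_{i\le k}N_i/c_i^2},
\]
then conclusion (i) of Theorem~\ref{thm:conv} holds. If $\{N_k\}$ is bounded,
then (ii) and (iii) hold as well.
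\end{corollary}
\begin{proof}
Here $\gamma_k=\min_{i\le k}c_i/\sqrt{N_i}$ is nonincreasing. Either $\rho_k=1$
infinitely often, or $\gamma_k$ is eventually constant. Since
$\rho_k\ge\gamma_k^2/c_k^2$, we have $\sum_k\rho_k=\infty$ in both cases. If
$\{N_k\}$ is bounded, then $\gamma_k$ and $\rho_k$ are bounded away from zero.
\end{proof}

\subsection{Sharpness of the assumptions}

The effective penalty is not an artifact of the proof. It decides exactly which
parameter settings may be mixed.

\begin{theorem}\label{thm:iff}
Let $\mathcal M$ be a finite set of triples $(c,N,\rho)$ with $c>0$, $N$ a
positive integer, and $\rho\in(0,1]$. The following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item The quantity $\rho c^2/N$ is constant on $\mathcal M$.
\item For every problem as in Section~\ref{sec:prelim}, every starting point, and
every sequence of triples from $\mathcal M$, the multipliers of
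Algorithm~\ref{alg:sweeps} converge to a dual solution.
\end{enumerate}
If (i) fails, then $\{p^k\}$ can be unbounded with a periodic sequence of
triples, $M=I$, and $f$ and $g$ the indicator functions of two lines in $\real^2$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:conv} shows that (i) implies (ii). For the converse, let
$\tau>0$, and let $f$ and $g$ be the indicator functions of the lines spanned by
$(1,\tau)$ and $(1,0)$. The origin is a saddle point. Suppose that $z=(\zeta,0)$
and $p=(0,\psi)$. A sweep from $z$ gives $z^+=(\zeta^+,0)$, where
\begin{equation}\label{eq:lines}
\zeta^+=\frac{\zeta-\tau\psi/c}{1+\tau^2},\qquad x^+-z^+=(0,\tau\zeta^+).
\end{equation}
An outer iteration with parameters $(c,N,\rho)$ therefore preserves this form of
$z$ and $p$. As $\tau\to0$, it acts on $(\zeta,\psi)$ by the matrix
\[
I+\tau\begin{pmatrix}0&-N/c\\ \rho c&0\end{pmatrix}+O(\tau^2)
=I+\tau\omega J_\gamma+O(\tau^2),\qquad
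J_\gamma\doteq\begin{pmatrix}0&-1/\gamma\\ \gamma&0\end{pmatrix},
\]
where $\omega=\sqrt{\rho N}$ and $\gamma=c\sqrt{\rho/N}$. Since $J_\gamma^2=-I$,
the matrix of a block of $\lfloor\pi/(2\omega\tau)\rfloor$ such iterations tends
to $\exp(\frac\pi2J_\gamma)=J_\gamma$.

If (i) fails, alternate between such blocks for two triples with
$\gamma\ne\gamma'$. The matrix of one period tends to
$J_{\gamma'}J_\gamma=\diag(-\gamma/\gamma',-\gamma'/\gamma)$. For small $\tau$,
it thus has a real eigenvalue of modulus greater than $1$. Starting from an
eigenvector, $(\zeta^k,\psi^k)$ is unbounded. Since
$\psi^{k+1}-\psi^k=\rho_kc_k\tau\zeta^{k+1}$, the sequence $\{\psi^k\}$ is itself
unbounded.
\end{proof}

For example, an ADMM that sometimes performs a second sweep, with no other
change, can diverge.

The use of function values in our analysis is also essential. For maximal
monotone operators $\mathcal A$ and $\mathcal B$ with resolvents $F$ and $G$, the
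analog of a sweep with $c=1$ is $x_j=F(z_{j-1}-p)$, $z_j=G(x_j+p)$. With $N=1$
and $\rho=1$, this is Douglas-Rachford splitting, which converges whenever
$\mathcal A+\mathcal B$ has a zero~\cite{EB92}. No other sweep count has this
property.

\begin{proposition}\label{prop:monotone}
For each $N\ge2$, there are maximal monotone operators on $\real^4$, whose graphs
are subspaces, for which Algorithm~\ref{alg:sweeps} with $N_k\equiv N$ and
$c_k\equiv\rho_k\equiv1$ has unbounded iterates from some starting point.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:monotone}.
\end{proof}

\section{The Square-Root Law}
\label{sec:law}

\subsection{The rate of the augmented Lagrangian method}

For $R,D>0$, let $\mathcal P_m(R,D)$ be the class of problems~\eqref{eq:primal}
with $n=m$ and $M=I$ that have a saddle point with $\norm{z^*}\le R$ and
$\norm{p^*}\le D$. We measure both objective error and infeasibility:
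\[
\err(x,z)\doteq\max\big\{\,|f(x)+g(z)-\opt|,\ D\norm{Mx-z}\,\big\}.
\]
The upper bounds below hold for general $M$, with the same proofs.

Suppose that $v^0=p^0=0$, $\rho_i\equiv1$, and $\gamma_i\equiv\gamma$, so that
$S_k=\gamma\sum_{i<k}\sqrt{A_i}$. Let $r=M\tilde x^k-\tilde z^k$ and
$e=f(\tilde x^k)+g(\tilde z^k)-\opt$. Taking $\norm p=2D$ with
$\inner pr=2D\norm r$ in~\eqref{eq:ergodic} bounds $e+2D\norm r$. Since
$e\ge-D\norm r$, this quantity dominates both $|e|$ and $D\norm r$. Hence
\begin{equation}\label{eq:rate}
\err(\tilde x^k,\tilde z^k)\le\frac{4D^2+\gamma^2R^2}{2\gamma\sum_{i<k}\sqrt{A_i}} .
\end{equation}

\begin{proposition}\label{prop:upper}
Let $N_0,\ldots,N_{k-1}$ be any positive integers and $W=\sum_{i<k}\sqrt{N_i}$.
Run Algorithm~\ref{alg:sweeps} from $z^0=p^0=0$, with $\rho_i=1$ and
$c_i=(2D/R)\sqrt{N_i}$. For $m\ge2$, the worst-case value of
$\err(\tilde x^k,\tilde z^k)$ over $\mathcal P_m(R,D)$ lies between $3RD/(8W)$
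and $2RD/W$.
\end{proposition}
\begin{proof}
The upper bound is~\eqref{eq:rate} with $\gamma=2D/R$. For the lower bound, take
the two lines of~\eqref{eq:lines} with $\tau=1/(2W)$, translated so that the
method starts at $\zeta=R$ and $\psi=0$. As long as $\zeta$ has remained in
$[0,R]$, we have $0\le\psi^i\le\tau R\gamma\sum_{h<i}\sqrt{N_h}$. A sweep of
outer iteration $i$ then lowers $\zeta$ by the nonnegative amount
$\tau^2\zeta^++\tau\psi^i/c_i$. The total decrease is at most
\[
\tau^2R\sum_{i<k}\Big(N_i+\sqrt{N_i}\sum_{h<i}\sqrt{N_h}\Big)\le\tau^2RW^2=R/4 .
\]
By induction, $\zeta\ge3R/4$ throughout. Every residual, and so their average,
has second coordinate at least $3\tau R/4=3R/(8W)$.
\end{proof}

Could a different outer loop make better use of the same sweeps? To answer this
question, we allow it complete freedom.

\begin{definition}\label{def:method}
A \emph{run} with inputs $z_0,p\in\real^m$ and $c>0$ computes
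\[
x_j=\prox_{f/c}(z_{j-1}-p/c),\qquad z_j=\prox_{g/c}(x_j+p/c),\qquad j=1,\ldots,N,
\]
where $N\ge1$ is its length. A \emph{sweep method} is a deterministic procedure
that accesses $f$ and $g$ only through runs. It knows $m$, $R$, and $D$, and
observes every $x_j$, $z_j$, $f(x_j)$, and $g(z_j)$. The inputs of each run, the
decision to end a run, and the final output $(\hat x,\hat z)$ may be arbitrary
functions of everything observed so far.
\end{definition}

This class contains the ADMM and the methods ALM-ADSS and ALM-AR-ADSS
of~\cite{EY25}, truncated at any finite budget. It also allows any other error
criterion, unbounded penalties and relaxation factors, restarts, and momentum,
quasi-Newton, or bundle steps in the outer loop.

\begin{theorem}\label{thm:lower}
Consider a sweep method for $\mathcal P_m(R,D)$.
\begin{enumerate}[label=(\roman*),nosep]
\item Let $k\ge1$, $W\ge1$, $\lambda=\sqrt{1+\ln k}$, and $m\ge10\lambda W+2k+1$.
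Suppose that, on every problem in the class, the method uses at most $k$ runs,
whose lengths satisfy $\sum_i\sqrt{N_i}\le W$. Then the class contains a linear
program on which
\[
\err(\hat x,\hat z)\ge\frac{RD}{20\,\lambda W}.
\]
\item If the method always uses at most $K$ sweeps in total and $m\ge4K+3$, then
the class contains a linear program on which $\err(\hat x,\hat z)\ge RD/(4K+4)$.
\end{enumerate}
\end{theorem}

Part (ii) is a bound of the familiar kind~\cite{WS16,OX21}, included because it
follows from the same construction. The next two subsections give the proof.

\subsection{A linear program on which sweeps propagate slowly}

Let $T\ge2$ be even and $\eta\doteq1/(2T)$. Consider the problem
\begin{equation}\label{eq:LP}
\min\big\{y_T:\ y\in[0,1]^T,\ \ y_1=1,\ \ y_{\ell+1}\ge y_\ell-\eta
\ \ (1\le\ell<T)\big\}.
\end{equation}
Call the constraint on $(y_\ell,y_{\ell+1})$ \emph{link} $\ell$. Let $f_T$ be the
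indicator function of the set of $y\in[0,1]^T$ satisfying the odd links. Let
$g_T(y)=y_T$ if $y\in[0,1]^T$ satisfies $y_1=1$ and the even links, and
$g_T(y)=+\infty$ otherwise.

The point with coordinates $1-(i-1)\eta$ is feasible and has norm at most
$\sqrt T$. Let $p^*_i=(-1)^i$, so that $\norm{p^*}=\sqrt T$. For $x\in\dom f_T$
and $z\in\dom g_T$, with subscripts here denoting coordinates,
\[
L(x,z,p^*)=z_1+\sum_{\ell\text{ odd}}(x_{\ell+1}-x_\ell)
+\sum_{\ell\text{ even}}(z_{\ell+1}-z_\ell)\ge1-(T-1)\eta ,
\]
where both sums are over $1\le\ell<T$. Thus the feasible point above is optimal,
$p^*$ is a dual solution, and
\begin{equation}\label{eq:LPfacts}
(f_T,g_T)\in\mathcal P_T(\sqrt T,\sqrt T),\qquad\opt=1-(T-1)\eta>\tfrac12 .
\end{equation}

The next lemma is the core of the lower bound. Projections onto the links spread
mass along the chain like a diffusion. The box limits how much mass the inputs of
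a run can supply, however large they are, and the slack $\eta$ cuts off the tail
of the diffusion exactly.

\begin{lemma}\label{lem:front}
Let $1\le s<T$, and consider a run of length $N$ on $(f_T,g_T)$ whose input
vectors vanish in all coordinates $i>s$. Let $\theta>0$. Then every iterate of the
run vanishes in each coordinate $i$ such that
\begin{equation}\label{eq:front}
i>s+2N\qquad\text{or}\qquad
i\ge s+2+N\theta+\frac1\theta\ln(1+2T\theta).
\end{equation}
\end{lemma}
\begin{proof}
Denote the starting point by $y^0$ and the successive results of the $2N$
proximal steps by $y^1,\ldots,y^{2N}\in[0,1]^T$. Step $t$ decomposes over the
pairs $(\ell,\ell+1)$ with $\ell\equiv t\pmod2$. When $t$ is even, coordinates $1$
and $T$ are treated singly, and we assign them to $\ell=0$ and $\ell=T$.

If $s<\ell<T$, the multiplier does not affect the pair. Its input is
$(a,b)=(y^{t-1}_\ell,y^{t-1}_{\ell+1})\in[0,1]^2$. The projection of this point
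onto link $\ell$ stays in the box, so
\begin{equation}\label{eq:pair}
y^t_\ell=\min\Big\{a,\frac{a+b+\eta}2\Big\},\qquad
y^t_{\ell+1}=\max\Big\{b,\frac{a+b-\eta}2\Big\}.
\end{equation}
Both expressions are nondecreasing in $a$ and $b$. For even $t$ we also have
$y^t_T=(y^{t-1}_T-1/c)_+\le y^{t-1}_T$. These formulas map zero to zero, so by
induction $y^t_i=0$ for $i>s+t$. This settles the first case of~\eqref{eq:front}.

For the second case, let $\tau=\tanh\theta$ and $\beta=\eta/\tau$, and define the
traveling wave
\[
u_t(\ell)\doteq(1+\beta)(\cosh\theta)^t\,e^{-\theta(\ell-s)}-\beta .
\]
Since $e^{\pm\theta}/\cosh\theta=1\pm\tau$, it satisfies
\begin{equation}\label{eq:wave}
u_{t-1}(\ell-1)=(1+\tau)u_t(\ell)+\eta,\qquad
u_{t-1}(\ell+1)+\eta=(1-\tau)u_t(\ell).
\end{equation}
The inequality $u_t(i)\le-\eta$ is equivalent to
\[
\theta(i-s)\ge t\ln\cosh\theta+\ln(1+1/\beta)+\ln(e^\theta\cosh\theta).
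\]
We have $\ln\cosh\theta\le\min\{\theta^2/2,\theta\}$ and $1/\beta\le2T\theta$.
Hence, for $t\le2N$ and every $i$ in the second case of~\eqref{eq:front},
\begin{equation}\label{eq:ahead}
u_t(i)\le-\eta,\qquad u_t(i-1)\le e^\theta\beta(1-\tau)-\beta\le0 .
\end{equation}
We may assume that $i=T$ is in that case, since otherwise there is nothing to
prove. By~\eqref{eq:ahead}, it now suffices to show, for $1\le t\le2N$ and
$0\le\ell\le T$ with $\ell\equiv t\pmod2$, that
\begin{equation}\label{eq:barrier}
y^t_\ell\le\big(u_t(\ell)+\eta\big)_+,\qquad y^t_{\ell+1}\le\big(u_t(\ell)\big)_+ ,
\end{equation}
where a bound on a nonexistent coordinate is ignored.

We use induction on $t$, and write $u=u_t(\ell)$. If $\ell\le s$, then $u\ge1$, so
\eqref{eq:barrier} follows from the box constraint. If $\ell>s$, then
\[
y^{t-1}_\ell\le\bar a\doteq\big((1+\tau)u+\eta\big)_+,\qquad
y^{t-1}_{\ell+1}\le\bar b\doteq\big((1-\tau)u\big)_+ .
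\]
For $t=1$ this holds because these coordinates are zero, and for $t>1$ it follows
from the induction hypothesis and~\eqref{eq:wave}. When $\ell<T$, monotonicity
lets us evaluate~\eqref{eq:pair} at $(\bar a,\bar b)$, and there are two cases:
\begin{itemize}[nosep]
\item If $u\ge0$, then $\bar a-\bar b\ge\eta$ and $\bar a+\bar b=2u+\eta$, so the
result is exactly $(u+\eta,u)$.
\item If $u<0$, then $\bar b=0$ and $\bar a\le(u+\eta)_+\le\eta$, so the result is
$(\bar a,0)$.
\end{itemize}
Both cases give~\eqref{eq:barrier}. When $\ell=T$, we have $u<0$
by~\eqref{eq:ahead}, so $y^t_T\le\bar a\le(u+\eta)_+$. This completes the
induction.
\end{proof}

\subsection{Completing the lower bound}

It remains to hide the coordinates of~\eqref{eq:LP} from the method, which we do
by the resisting oracle technique of Nemirovski and Yudin~\cite{NY83}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (i), choose an even $T\in[8\lambda W,10\lambda W]$, and set
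\[
d(N)\doteq2+\lambda\sqrt N+\frac{\sqrt N}\lambda
\ln\Big(1+\frac{2\lambda T}{\sqrt N}\Big).
\]
This is the advance permitted by Lemma~\ref{lem:front} with
$\theta=\lambda/\sqrt N$. Consider any $k'\in\{1,\ldots,k\}$ lengths with
$W'=\sum_i\sqrt{N_i}\le W$, and note that $k'\le W$. Jensen's inequality and the
monotonicity of $w\mapsto w\ln(1+B/w)$ for $B>0$ give
\begin{multline*}
\sum_i\sqrt{N_i}\,\ln\Big(1+\frac{2\lambda T}{\sqrt{N_i}}\Big)
\le W'\ln\Big(1+\frac{2\lambda Tk'}{W'}\Big)\\
\le W\ln\Big(1+\frac{2\lambda Tk}{W}\Big)\le W\ln(21\lambda^2k).
\end{multline*}
Since $\ln\lambda^2\le\lambda^2-1=\ln k$, we have
$\ln(21\lambda^2k)\le\ln21-2+2\lambda^2<4\lambda^2$. Consequently,
\begin{equation}\label{eq:budget}
1+\sum_id(N_i)<1+2W+\lambda W+4\lambda W\le8\lambda W\le T .
\end{equation}
For (ii), take $T=2K+2$, $d(N)=2N$, and $k=K$. Again $1+\sum_id(N_i)<T$ for all
lengths within the budget. In both cases, $m\ge T+2k+1$.

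Scaling the variables by $R/\sqrt T$ and the function values by $RD/T$ maps
$\mathcal P_m(\sqrt T,\sqrt T)$ onto $\mathcal P_m(R,D)$, maps runs to runs, and
multiplies errors by $RD/T$. We may therefore assume that $R=D=\sqrt T$, and it
suffices to force an error of at least $1/2$.

A \emph{frame} is a matrix $V\in\real^{m\times T}$ with orthonormal columns
$a_1,\ldots,a_T$. By~\eqref{eq:LPfacts}, each frame defines a linear program
$f=f_T\circ V\tp$, $g=g_T\circ V\tp$ in the class. In a run on this problem, the
vectors $V\tp x_j$ and $V\tp z_j$ form the run on $(f_T,g_T)$ with inputs
$V\tp z_0$, $V\tp p$, and $c$. With $Q=I-VV\tp$, the remaining components are
$Qx_j=Q(z_0-p/c)$ and $Qz_j=Qz_0$.

These formulas have the following consequence. Suppose that the inputs and
iterates of a run are orthogonal to $a_\ell$ for all $\ell>s$. Replace these
columns by any others that complete a frame and are orthogonal to the inputs.
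Then $V\tp z_0$, $V\tp p$, $Qz_0$, and $Qp$ do not change. The run on $(f_T,g_T)$
is thus unchanged, and it vanishes beyond coordinate $s$. So the iterates and
function values in $\real^m$ are unchanged as well, and the iterates are
orthogonal to the new columns.

Begin with any frame and $s_0=1$. Suppose inductively that, on the current frame,
the method's first $i$ runs have lengths $N_1,\ldots,N_i$, and that their inputs
and iterates are orthogonal to $a_\ell$ for all $\ell>s_i$, where
$s_i\le1+\sum_{h\le i}d(N_h)$. The method respects its budget on the current
problem, so $s_i<T$. Its next action is determined by these runs: it either
selects inputs $z_0$ and $p$ for a new run, or outputs $(\hat x,\hat z)$.

Choose the columns $a_\ell$ with $\ell>s_i$ afresh. Make them orthogonal to
$a_1,\ldots,a_{s_i}$, to all previous inputs, and to the new inputs or to
$\hat z$. This is possible because $m\ge T+2k+1$. The first $i$ runs are
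unchanged, so the method takes the same action on the new frame. If the action is
a run, let $N_{i+1}$ be its length on the new problem. Lemma~\ref{lem:front} then
restores the induction hypothesis with $s_{i+1}=s_i+\lfloor d(N_{i+1})\rfloor$.

After at most $k$ runs, the action is an output, and $\inner{a_T}{\hat z}=0$ on
the final frame. Thus $f(\hat x)+g(\hat z)$ is either $0$ or $+\infty$, while
$\opt>1/2$.
\end{proof}

\begin{corollary}\label{cor:tradeoff}
Let $K(k,\varepsilon)$ be the least total number of sweeps with which a sweep
method using at most $k$ runs can guarantee error at most $\varepsilon$ on
$\mathcal P_m(R,D)$ for every $m$. For $0<\varepsilon<RD/4$,
\[
\frac1{400\,k(1+\ln k)}\Big(\frac{RD}\varepsilon\Big)^2\le K(k,\varepsilon)
\le k+\frac4k\Big(\frac{RD}\varepsilon\Big)^2 .
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower}(ii) shows that $K=K(k,\varepsilon)\ge1$. Since
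$\sum_i\sqrt{N_i}\le\sqrt{kK}$, Theorem~\ref{thm:lower}(i) applies with
$W=\sqrt{kK}$ and gives the lower bound. For the upper bound, apply
Proposition~\ref{prop:upper} with all $N_i=\lceil(2RD/(k\varepsilon))^2\rceil$.
\end{proof}

Suppose, for instance, that an error criterion reduces the number of multiplier
updates from the ADMM's $O(1/\varepsilon)$ to $O(\varepsilon^{-1/2})$. It must
then raise the worst-case number of sweeps to at least order
$\varepsilon^{-3/2}/\ln(1/\varepsilon)$.

\section{Accelerating the Inner Loop}
\label{sec:fista}

Theorem~\ref{thm:lower} shows that one cannot combine few multiplier updates with
optimal total work unless the inner loop itself is changed. Following the
proposal of~\cite{EY25}, we now apply FISTA~\cite{BT09} to the sweeps. Let $t_0=0$
and $t_j=\big(1+\sqrt{1+4t_{j-1}^2}\big)/2$, so that $t_j^2-t_j=t_{j-1}^2$ and
$t_j\ge(j+1)/2$ for $j\ge1$. Given $(v,p,c)$, set $z_0=v_0=v$, and for
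$j=1,\ldots,N$ compute
\begin{equation}\label{eq:fista}
\begin{gathered}
y_j=\Big(1-\frac1{t_j}\Big)z_{j-1}+\frac1{t_j}v_{j-1},\qquad
(x_j,z_j)\text{ by a sweep from }y_j,\\
v_j=v_{j-1}+t_j(z_j-y_j).
\end{gathered}
\end{equation}
The loop returns $(x_N,z_N,v_N)$. Unlike in~\cite{EY25}, the next inner loop
therefore starts from $v_N$ and not from $z_N$.

\begin{lemma}\label{lem:fista}
The inner loop~\eqref{eq:fista} has gain $t_N^2$.
\end{lemma}
\begin{proof}
We follow the usual FISTA argument. Let $\Lambda_j=L_c(x_j,z_j,p)$ for $j\ge1$,
let $\Lambda_0=0$, and let $q_j=p+c(Mx_j-y_j)$. For sweep $j$, add $t_j$
times~\eqref{eq:sweep1} at $(x,z)$ to $t_{j-1}^2$ times~\eqref{eq:sweep2} at
$(x_{j-1},z_{j-1})$, omitting the latter when $j=1$. The function
$\xi\mapsto\norm{y_j-\xi}^2-\norm{z_j-\xi}^2$ is affine. Its two occurrences thus
combine into $t_j^2$ times its value at $\xi=(1-1/t_j)z_{j-1}+z/t_j$. At this
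point, $t_j(y_j-\xi)=v_{j-1}-z$ and $t_j(z_j-\xi)=v_j-z$. Hence
\[
t_j^2\Lambda_j-t_{j-1}^2\Lambda_{j-1}\le
t_j\Big[L(x,z,q_j)-\frac{\norm{q_j-p}^2}{2c}\Big]
+\frac c2\big(\norm{v_{j-1}-z}^2-\norm{v_j-z}^2\big).
\]
Summing and dividing by $\sum_{j=1}^Nt_j=t_N^2$ gives~\eqref{eq:gain}, with
$q=t_N^{-2}\sum_jt_jq_j$ and
$\sigma=t_N^{-2}\sum_jt_j\norm{q_j-p}^2\ge\norm{q-p}^2$.
\end{proof}

\begin{theorem}\label{thm:fista}
Let $N_0,\ldots,N_{k-1}$ be any positive integers, with sum $K$. Starting from
$v^0=p^0=0$, let outer iteration $i$ use $N_i$ steps of~\eqref{eq:fista}, with
$c_i=(2D/R)\,t_{N_i}$ and $\rho_i=1$. On every problem in $\mathcal P_m(R,D)$,
\[
\err(\tilde x^k,\tilde z^k)\le\frac{4RD}{K+k}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fista}, the bound~\eqref{eq:rate} applies with $\gamma=2D/R$ and
$\sqrt{A_i}=t_{N_i}\ge(N_i+1)/2$.
\end{proof}

In the terms of Definition~\ref{def:method}, this method makes $K$ runs of length
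one. Theorem~\ref{thm:lower}(ii) therefore shows that its bound is optimal to
within a factor of $16$, however the $K$ sweeps are divided among outer
iterations. Proposition~\ref{prop:abstract}(ii) also gives convergence of the
multipliers with this inner loop, for example when $c_i=\gamma t_{N_i}$ and
$\rho_i\equiv\rho<1$.

\section{Comparison with Published LASSO Experiments}
\label{sec:data}

The law suggests that a well-tuned ALM with $k$ outer iterations and $K$ plain
sweeps in total should accomplish about as much as $\sqrt{kK}$ ADMM iterations.
Table~\ref{tab:data} makes this comparison with the counts that Eckstein and
Yu~\cite{EY25} report for their six gene expression instances. We ran no new
experiments.

\begin{table}[ht]
\caption{Iteration counts from~\cite{EY25}. Here $k$ and $K$ are the outer and
cumulative inner counts of ALM-ADSS.}\label{tab:data}
\centering
\begin{tabular}{|l|r|r|r|r|}
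\hline
\textbf{Instance}&$k$&$K$&$\sqrt{kK}$&\textbf{ADMM}\\ \hline
Colon&67&3,133&458&665\\
Prostate&275&6,894&1,377&1,344\\
Brain&415&9,659&2,002&2,045\\
Leukemia&104&2,375&497&612\\
Lymphoma&151&3,757&753&822\\
SRBCT&45&6,790&553&615\\ \hline
\end{tabular}
\end{table}

On these instances, $K$ is about $4$ to $11$ times the ADMM count, while
$\sqrt{kK}$ is about $0.69$ to $1.02$ times that count. The agreement is much
weaker on the other two families in~\cite{EY25}. The latter ratio is about $0.2$
to $0.5$ on the camera instances and about $3$ to $16$ on the engine instances.
Over all fourteen instances, the geometric means of $\sqrt{kK}$ and of the ADMM
count are about $826$ and $713$. These figures are only an illustration: our
bounds concern the worst case and use a different measure of error.

\begin{thebibliography}{99}

\bibitem{AS15} Y.~Arjevani and O.~Shamir. Communication complexity of distributed
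convex learning and optimization. In \emph{Advances in Neural Information
Processing Systems} 28, 2015.

\bibitem{BT09} A.~Beck and M.~Teboulle. A fast iterative shrinkage-thresholding
algorithm for linear inverse problems. \emph{SIAM J. Imaging Sci.}, 2:183--202, 2009.

\bibitem{CP15} A.~Chambolle and T.~Pock. A remark on accelerated block coordinate
descent for computing the proximity operators of a sum of convex functions.
\emph{SMAI J. Comput. Math.}, 1:29--54, 2015.

\bibitem{CL19} J.~Chen and I.~Loris. On starting and stopping criteria for nested
primal-dual iterations. \emph{Numer. Algorithms}, 82:605--621, 2019.

\bibitem{CLST21} L.~Chen, X.~Li, D.~Sun, and K.-C. Toh. On the equivalence of
inexact proximal ALM and ADMM for a class of convex composite programming.
\emph{Math. Program.}, 185:111--161, 2021.

\bibitem{CT84} I.~Csisz\'ar and G.~Tusn\'ady. Information geometry and alternating
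minimization procedures. \emph{Statist. Decisions}, Suppl.~1:205--237, 1984.

\bibitem{EB92} J.~Eckstein and D.~P. Bertsekas. On the Douglas-Rachford splitting
method and the proximal point algorithm for maximal monotone operators.
\emph{Math. Program.}, 55:293--318, 1992.

\bibitem{ES13} J.~Eckstein and P.~J.~S. Silva. A practical relative error criterion
for augmented Lagrangians. \emph{Math. Program.}, 141:319--348, 2013.

\bibitem{EY15} J.~Eckstein and W.~Yao. Understanding the convergence of the
alternating direction method of multipliers: theoretical and computational
perspectives. \emph{Pac. J. Optim.}, 11:619--644, 2015.

\bibitem{EY25} J.~Eckstein and C.~Yu. Two innovations in inexact augmented
Lagrangian methods for convex optimization. arXiv preprint, March 2025.

\bibitem{GM75} R.~Glowinski and A.~Marroco. Sur l'approximation, par \'el\'ements
finis d'ordre un, et la r\'esolution, par p\'enalisation-dualit\'e, d'une classe de
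probl\`emes de Dirichlet non lin\'eaires. \emph{RAIRO Anal. Num\'er.},
9(R2):41--76, 1975.

\bibitem{GO09} T.~Goldstein and S.~Osher. The split Bregman method for
L1-regularized problems. \emph{SIAM J. Imaging Sci.}, 2:323--343, 2009.

\bibitem{HYW00} B.~S. He, H.~Yang, and S.~L. Wang. Alternating direction method with
self-adaptive penalty parameters for monotone variational inequalities.
\emph{J. Optim. Theory Appl.}, 106:337--356, 2000.

\bibitem{HY12} B.~S. He and X.~M. Yuan. On the $O(1/n)$ convergence rate of the
Douglas-Rachford alternating direction method. \emph{SIAM J. Numer. Anal.},
50:700--709, 2012.

\bibitem{LT19} D.~A. Lorenz and Q.~Tran-Dinh. Non-stationary Douglas-Rachford and
alternating direction method of multipliers: adaptive step-sizes and convergence.
\emph{Comput. Optim. Appl.}, 74:67--92, 2019.

\bibitem{MP18} Y.~Malitsky and T.~Pock. A first-order primal-dual algorithm with
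linesearch. \emph{SIAM J. Optim.}, 28:411--432, 2018.

\bibitem{MMSR22} K.~Mishchenko, G.~Malinovsky, S.~Stich, and P.~Richt\'arik.
ProxSkip: Yes! Local gradient steps provably lead to communication acceleration!
Finally! In \emph{International Conference on Machine Learning}, 2022.

\bibitem{NY83} A.~S. Nemirovski and D.~B. Yudin. \emph{Problem Complexity and Method
Efficiency in Optimization}. Wiley, 1983.

\bibitem{OX21} Y.~Ouyang and Y.~Xu. Lower complexity bounds of first-order methods
for convex-concave bilinear saddle-point problems. \emph{Math. Program.},
185:1--35, 2021.

\bibitem{Roc76} R.~T. Rockafellar. Augmented Lagrangians and applications of the
proximal point algorithm in convex programming. \emph{Math. Oper. Res.},
1:97--116, 1976.

\bibitem{SGW26} A.~Sujanani, S.~Ghadimi, and H.~Wolkowicz. Optimal nonergodic
primal-dual complexity of efficient inexact parameter-free augmented Lagrangian
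methods. arXiv:2608.03170, 2026.

\bibitem{TAFC20} Q.~Tran-Dinh, A.~Alacaoglu, O.~Fercoq, and V.~Cevher. An adaptive
primal-dual framework for nonsmooth convex minimization. \emph{Math. Program.
Comput.}, 12:451--491, 2020.

\bibitem{WS16} B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing
composite objectives. In \emph{Advances in Neural Information Processing Systems}
29, 2016.

\bibitem{Xu21} Y.~Xu. Iteration complexity of inexact augmented Lagrangian methods
for constrained convex programming. \emph{Math. Program.}, 185:199--244, 2021.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:abstract}(ii)}
\label{app:dual}
\begin{proof}
The claim about $\sup_k\rho_k<1$ is immediate from~\eqref{eq:sums}. Since
$\{E_k(z^*,p^*)\}$ is nonincreasing, $\{p^k\}$ is bounded. We first show that its
accumulation points are dual solutions. Fix $(x,z)\in\dom f\times\dom g$. Because
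\[
\gamma_k\norm{v^k-z}\le\gamma_k\norm{v^k-z^*}+\gamma_0\norm{z^*-z},
\]
the number $B=\sup_kE_k(z,p^*)$ is finite.

Fix an integer $\nu\ge1$. Let $I_k$ be the shortest interval of integers starting
at $k$ with $\sum_{i\in I_k}\rho_i\ge\nu$. It exists by~\eqref{eq:steps}, and the
sum is at most $\nu+1$. Let $\tilde q^k$ be the average of the $q^i$, $i\in I_k$,
with weights $\rho_ic_i$. Summing~\eqref{eq:key} over $I_k$ with $p=p^*$ gives
\begin{equation}\label{eq:window}
\opt-L(x,z,\tilde q^k)\le\frac B{2\nu\inf_ic_i}.
\end{equation}

We claim that $\tilde q^k-p^k\to0$. By the Cauchy-Schwarz inequality,
\[
\max_{i\in I_k}\norm{p^i-p^k}\le\sum_{i\in I_k}\rho_i\delta_i
\le\Big((\nu+1)\sum_{i\ge k}\rho_i\delta_i^2\Big)^{1/2}\to0 .
\]
It remains to bound the weighted average of the numbers
$\norm{q^i-p^i}\le\sqrt{\sigma_i}$. If $\inf_i\rho_i>0$, then $\sigma_i\to0$
by~\eqref{eq:sums}. Otherwise $\sup_ic_i<\infty$, and this average is at most
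\[
\frac{\sup_ic_i}{\nu\inf_ic_i}
\Big((\nu+1)\sum_{i\ge k}\rho_i\sigma_i\Big)^{1/2}\to0 .
\]
This proves the claim.

Let $p'$ be an accumulation point of $\{p^k\}$. Pass to the limit
in~\eqref{eq:window} along a subsequence converging to $p'$, and then let
$\nu\to\infty$. The result is $L(x,z,p')\ge\opt$. Since $(x,z)$ was arbitrary,
$p'$ is a dual solution.

If $p''$ is another accumulation point, then $E_k(z^*,p')$ and $E_k(z^*,p'')$ are
both nonincreasing. Their difference $\norm{p^k-p'}^2-\norm{p^k-p''}^2$ therefore
converges. It has the subsequential limits $\pm\norm{p'-p''}^2$, so $p'=p''$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conv}}
\label{app:conv}
\begin{proof}
By Lemma~\ref{lem:plain}, the abstract analysis applies with $A_k=N_k$ and
$v^k=z^k$. For (i), it thus suffices to show that
$\sum_k\rho_k\delta_k^2<\infty$. If $N_k\ge2$, then $\delta_k^2\le20\sigma_k$, so
these indices contribute a finite sum by~\eqref{eq:sums}.

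Suppose that $N_k=1$ and $k\ge1$. By~\eqref{eq:optcond}, we have
$\bar p^{k-1}\in\partial g(z^k)$, $\bar p^k\in\partial g(z^{k+1})$, and
$q^k-\bar p^k=c_k(z^{k+1}-z^k)$. Monotonicity gives
$\inner{\bar p^k-\bar p^{k-1}}{q^k-\bar p^k}\ge0$, and hence
$\norm{\bar p^k-\bar p^{k-1}}\le\norm{q^k-\bar p^{k-1}}$. Therefore
\[
\delta_k\le\norm{q^k-p^k}+2\norm{\bar p^{k-1}-p^k}
\le\sqrt{\sigma_k}+2(1-\rho_{k-1})\delta_{k-1}.
\]
There is a constant $C$ such that $\rho_k\le C\rho_{k-1}$ for all these indices.
This is clear if $\inf_k\rho_k>0$. Otherwise the penalties are bounded above and
away from zero, and
$\rho_kc_k^2=\gamma_k^2\le\gamma_{k-1}^2\le\rho_{k-1}c_{k-1}^2$. It follows that
\[
\rho_k\delta_k^2\le2\rho_k\sigma_k+8C\rho_{k-1}(1-\rho_{k-1})\delta_{k-1}^2,
\]
and the right side is summable by~\eqref{eq:sums}. This proves (i).

If $\inf_k\rho_k>0$, then $\delta_k\to0$ and $\Gamma_k\to0$. Thus $Mx^k-z^k\to0$
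and $f(x^k)+g(z^k)\to\opt$. Since $f$ and $g$ are closed, accumulation points
solve~\eqref{eq:primal}. This proves (ii).

For (iii), we first reduce to the case $M=I$. Define the closed convex function
\[
\hat f(y)\doteq\sup_a\big\{\inner ay-f^*(M\tp a)\big\}.
\]
Fenchel's inequality gives $\hat f(Mx)\le f(x)$ for all $x$. If
$M\tp a\in\partial f(x)$, then $\hat f(y)\ge f(x)+\inner a{y-Mx}$ for all $y$, so
$\hat f(Mx)=f(x)$ and $a\in\partial\hat f(Mx)$. Applied at the saddle point, this
observation shows that $\hat f$ is proper and that the problem $(\hat f,g,I)$ has
the saddle point $(z^*,z^*,p^*)$. Applied to~\eqref{eq:optcond}, it shows that
$(Mx^k,z^k,p^k)$ are the iterates of Algorithm~\ref{alg:sweeps} on that problem.

We may thus assume that $M=I$. Since $\inf_k\gamma_k>0$ and $E_k(z^*,p^*)$ is
bounded, $\{z^k\}$ has an accumulation point $z^\infty$. By (ii),
$(z^\infty,z^\infty)$ is a primal solution. With $p^\infty=\lim_kp^k$, the
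sequence $E_k(z^\infty,p^\infty)$ is then nonincreasing and has a subsequence
tending to zero. Hence $z^k\to z^\infty$, and $Mx^k\to z^\infty$ by (ii).
\end{proof}

\section{Proof of Proposition~\ref{prop:monotone}}
\label{app:monotone}
\begin{proof}
Identify $\real^4$ with $\mathbb C^2$. Let $P$ exchange the two coordinates, and
let $U=\diag(e^{\mathrm i\epsilon},e^{\mathrm i\varphi})$ for real $\epsilon$ and
$\varphi$. Set $G=(I+P)/2$ and $F=(I+UP)/2$. Since $P$ and $UP$ are isometries,
$F$ and $G$ are linear and firmly nonexpansive. They are therefore resolvents of
maximal monotone operators whose graphs are subspaces, and the origin is a zero
of both operators.

Start an outer iteration from $z_0=Gw_0$ and $p=(I-G)w_0$, and put $w_j=x_j+p$ for
$j\ge1$. Then $z_j=Gw_j$ and $w_j=FGw_{j-1}+(I-F)(I-G)w_0$. The updated multiplier
is $(I-G)w_N$, so the next outer iteration starts in the same way from $w_N$. We
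have $w_1-w_0=\frac12(U-I)w_0$ and $w_{j+1}-w_j=FG(w_j-w_{j-1})$. Thus
\[
w_N=(I+X)w_0,\qquad X\doteq\tfrac12S(U-I),\qquad S\doteq\sum_{j=0}^{N-1}(FG)^j .
\]
The matrix $FG=\frac12(I+U)G$ has rank at most one and trace
$\kappa=(2+e^{\mathrm i\epsilon}+e^{\mathrm i\varphi})/4$. With
$s_\ell=\sum_{j=0}^{\ell-1}\kappa^j$, it follows that $S=I+s_{N-1}FG$ and
$\det S=s_N$. Hence
\[
\det X=\tfrac14s_N(e^{\mathrm i\epsilon}-1)(e^{\mathrm i\varphi}-1).
\]

At $\epsilon=0$, the first column of $X$ vanishes, and the eigenvalues of $X$ are
$0$ and $\frac12(s_N-\frac12s_{N-1})(e^{\mathrm i\varphi}-1)$. The second is
nonzero for small $\varphi\ne0$. For such a fixed $\varphi$, the eigenvalues are
smooth in $\epsilon$ near $0$, and their product is $\det X$. So $I+X$ has the
eigenvalue
\[
1+\frac{\mathrm i\epsilon}2\mu+O(\epsilon^2),\qquad
\mu\doteq\Big(1-\frac{s_{N-1}}{2s_N}\Big)^{-1}\bigg|_{\epsilon=0},
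\]
whose squared modulus is $1-\epsilon\operatorname{Im}\mu+O(\epsilon^2)$. At
$\epsilon=0$ we have $\kappa=1+\mathrm i\varphi/4+O(\varphi^2)$, and therefore
\[
\frac{s_{N-1}}{s_N}=\frac{N-1}N\Big(1-\frac{\mathrm i\varphi}8\Big)+O(\varphi^2).
\]
Since $N\ge2$, the number $\mu$ is not real for small $\varphi\ne0$. A small
$\epsilon$ of the appropriate sign now gives an eigenvalue of modulus greater than
$1$. Starting from a corresponding eigenvector, $z^k+p^k$ is unbounded.
\end{proof}

\end{document}
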